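\documentclass[10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}

\allowdisplaybreaks

\title[Discrete Carleman estimates by summation by parts]{Discrete Carleman estimates and three balls inequalities by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the logarithmic convexity estimate, the three balls inequality and the Carleman estimate of Fern\'andez-Bertolin, Roncal, R\"uland and Stan for discrete magnetic Schr\"odinger operators. It covers the whole range $\tau\leq\delta_0h^{-1}$ of the Carleman parameter and yields the optimal correction term $e^{-c_0/h}$. The Carleman estimate follows from one change of summation variable, Green's formula and the completion of a square. No partition of unity, freezing of coefficients or Fourier analysis is needed.
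\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article gives an elementary proof of the quantitative unique continuation estimates of Fern\'andez-Bertolin, Roncal, R\"uland and Stan \cite{FRRS21} for the discrete magnetic Schr\"odinger operator
\begin{equation*}
P_hu:=\D_hu+\sum_{j=1}^d b_jD_{e_j}u+Vu .
\end{equation*}
Here $u$ is a real function on $(h\Z)^d$, and the coefficients $b=(b_1,\dots,b_d)$ and $V$ are bounded uniformly in $h$. With $E:=\{\pm e_1,\dots,\pm e_d\}$ we write
\begin{equation}
\label{eq:def}
D_\nu u(x):=\frac{u(x+h\nu)-u(x)}{h}\quad(\nu\in E),\qquad
\D_h:=\frac1h\sum_{\nu\in E}D_\nu,\qquad
|Du|^2:=\frac12\sum_{\nu\in E}(D_\nu u)^2 .
\end{equation}

A discrete harmonic function can vanish on a ball without vanishing identically, so a three balls inequality on the lattice needs a correction term. For the Laplacian, such inequalities are due to Guadie and Malinnikova \cite{GM14} and to Lippner and Mangoubi \cite{LM15}. Bounded lower order terms were included in \cite{FRRS21} by means of a Carleman estimate, and Bourroux, Fern\'andez-Bertolin and Jaming \cite{BFJ25} carried that method over to a class of periodic graphs. We prove the three theorems of \cite{FRRS21} from scratch. Apart from a slight gain in generality, the statements are those of \cite{FRRS21}; the contribution of this article is the proof.

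\subsection{Main results}
Let $B_r:=\{x\in(h\Z)^d:|x|<r\}$. We consider functions $u:(h\Z)^d\to\R$ which satisfy
\begin{equation}
\label{eq:ineq}
|\D_hu|\leq M(|u|+|Du|)\quad\text{in }B_2 .
\end{equation}
This includes all solutions of $P_hu=0$ in $B_4$, with $M=\max\{\|V\|_{L^\infty},\sqrt2\,\|b\|_{L^\infty}\}$. The first result is the logarithmic convexity estimate \cite[Theorem 1]{FRRS21}.

\begin{thm}
\label{thm:log_conv}
Let $c_1=4$ and $c_2=2/7$. There are $h_0,\delta_0\in(0,1)$ and $\tau_0,C>1$, depending only on $d$ and $M$, with the following property. If $0<h<h_0$, $\tau_0\leq\tau\leq\delta_0h^{-1}$ and $u$ satisfies \eqref{eq:ineq}, then
\begin{equation}
\label{eq:log_conv}
\|u\|_{L^2(B_1)}\leq C\big(e^{c_1\tau}\|u\|_{L^2(B_{1/2})}+e^{-c_2\tau}\|u\|_{L^2(B_2)}\big).
\end{equation}
\end{thm}

Optimizing in $\tau$ gives the three balls inequality \cite[Theorem 2]{FRRS21}.

\begin{thm}
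\label{thm:3balls}
Let $\alpha=1/15$. There are $h_0\in(0,1)$, $c_0>0$ and $C>1$, depending only on $d$ and $M$, such that for $0<h<h_0$ every $u$ with \eqref{eq:ineq} satisfies
\begin{equation*}
\|u\|_{L^2(B_1)}\leq C\big(\|u\|_{L^2(B_{1/2})}^{\alpha}\|u\|_{L^2(B_2)}^{1-\alpha}+e^{-c_0/h}\|u\|_{L^2(B_2)}\big).
\end{equation*}
\end{thm}

The order $1/h$ in the exponent cannot be improved, even for harmonic functions \cite[Section 4]{GM14}.

\subsection{Main ideas}
The substance of both theorems lies in the following Carleman estimate.

\begin{thm}
\label{thm:Carl}
Let $0<r_1<r_2$, let $\varphi\in C^\infty(0,\infty)$ satisfy
\begin{equation}
\label{eq:weight}
\varphi'(r)<0,\qquad \varphi''(r)+\frac{\varphi'(r)}{r}>0\qquad(r>0),
\end{equation}
and put $\phi(x):=\tau\varphi(|x|)$. There are $\delta_0\in(0,1)$ and $\tau_0,C>1$, depending only on $d,r_1,r_2,\varphi$, such that
\begin{equation}
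\label{eq:Carl}
\tau^3\|e^\phi u\|^2+\tau\big\|e^\phi|Du|\big\|^2+\tau^{-1}\sum_{\mu,\nu\in E}\|e^\phi D_\mu D_\nu u\|^2\leq C\|e^\phi\D_hu\|^2
\end{equation}
whenever $h>0$, $\tau_0\leq\tau\leq\delta_0h^{-1}$ and $u:(h\Z)^d\to\R$ is supported in $\{r_1\leq|x|\leq r_2\}$.
\end{thm}

\begin{rmk}
Theorem \ref{thm:Carl} contains \cite[Theorem 3]{FRRS21}. There $r_1=1/2$, $r_2=2$ and
\[
\varphi(r)=-s+c_{ps}\Big(s\arctan s-\frac12\log(1+s^2)\Big),\qquad s=\log r .
\]
For this weight $r\varphi'=-1+c_{ps}\arctan s$ and $r^2\varphi''+r\varphi'=c_{ps}/(1+s^2)$, so \eqref{eq:weight} holds whenever $0<c_{ps}\leq2/\pi$. The operator $h^{-1}D_s$ of \cite{FRRS21} equals $\frac12\sum_j(D_{e_j}-D_{-e_j})$, so \eqref{eq:Carl} controls both this operator and its square.
\end{rmk}

The proof of Theorem \ref{thm:Carl} has two ingredients. Let $w=e^{2\phi}$ and let $\nabla_h$ be the symmetric discrete gradient. First, we write the usual commutator in terms of $u$ itself instead of $e^\phi u$. Apart from the factor $w$, the resulting exact formula involves only second differences of $\phi$, which are of size $h^2\tau$. A single linearization then gives
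\[
\sum w(\D_hu)^2\geq 8\sum w\,\nabla_hu\cdot\nabla^2\phi\,\nabla_hu-\text{lower order terms}.
\]
Second, for any smooth coefficient $a$, Green's formula for the pair $aw$, $u^2$ gives
\[
\sum aw|Du|^2\approx-2\sum aw\,u\,\nabla\phi\cdot\nabla_hu\approx2\sum aw|\nabla\phi|^2u^2 .
\]
Informally, by the Cauchy--Schwarz inequality, at least half of the weighted energy of $u$ is radial. Hence the Hessian of $\phi$ contributes at least the average of its radial eigenvalue $\tau\varphi''$ and its tangential eigenvalue $\tau\varphi'/r$. By \eqref{eq:weight} this average is positive.

In comparison, the proof in \cite{FRRS21} expands the symmetric part, the antisymmetric part and their commutator, localizes to the scale $\tau^{-1/2}$, freezes the coefficients, and bounds a Fourier multiplier from below in three frequency regions. The same strategy is used in \cite{BFJ25}. Ganguly and Liu \cite{GL26} obtain lattice Carleman estimates for a different problem by semiclassical calculus. Boyer, Hubert and Le Rousseau \cite{BHLR10a,BHLR10b} work in physical space, as we do. They allow boundaries and non-uniform meshes, use strongly convexified weights, and estimate the cross terms one at a time with a discrete calculus for the weight. L\"u and Wang \cite{LW26} transfer the continuum estimate to general meshes, but only for $\tau\leq ch^{-4/5}$, which leads to the larger correction term $e^{-ch^{-4/5}}$.

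Several of the devices below are borrowed. Lemma \ref{lem:identity} computes the same quantity as the commutator formula in \cite[Section 2]{FRRS21}. Its proof uses commuting shifts in the way familiar from Bochner-type identities for jump processes \cite{BCDP06}. Combining a commutator with an energy identity and a Hardy-type inequality is classical for radial weights in the continuum, see for instance \cite{EV03} and \cite[Section 8]{BK05}. The passage from Theorem \ref{thm:Carl} to Theorems \ref{thm:log_conv} and \ref{thm:3balls} is the standard one and follows \cite[Section 4]{FRRS21}. No result from these references is used in the proofs.

\subsection{Outline of the article}
Section \ref{sec:comm} contains the commutator identity and the bound for the Hessian term. Theorem \ref{thm:Carl} is proved in Section \ref{sec:Carl}, and Theorems \ref{thm:log_conv} and \ref{thm:3balls} in Section \ref{sec:main}. Section \ref{sec:lattices} explains why the argument applies to other lattices.

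\subsection{Remarks on the notation}
A sum without index runs over $(h\Z)^d$, and $\mu,\nu$ always run over $E$. We write $\|f\|^2_{L^2(\Omega)}=\sum_{x\in\Omega}f(x)^2$ and $\|f\|^2=\sum f^2$; a normalizing factor $h^d$ would not affect any statement. Constants $c,C>0$, and those implicit in $O(\cdot)$, are independent of $u$, $h$ and $\tau$. The symbols $\nabla$, $\nabla^2$, $\D$ denote continuum derivatives. We put
\[
T_\nu u:=u(\cdot+h\nu)=u+hD_\nu u,\qquad \nabla_hu:=\frac12\sum_\nu(D_\nu u)\,\nu .
\]
The $j$-th component of $\nabla_hu$ is $\frac12(D_{e_j}u-D_{-e_j}u)$, so $|\nabla_hu|\leq|Du|$. The product rules are
\begin{equation}
\label{eq:product}
D_\nu(fg)=(T_\nu f)D_\nu g+gD_\nu f,\qquad
\D_h(fg)=f\D_hg+g\D_hf+\sum_\nu D_\nu f\,D_\nu g .
\end{equation}
In particular,
\begin{equation}
\label{eq:square}
D_\nu(u^2)=2uD_\nu u+h(D_\nu u)^2,\qquad \D_h(u^2)=2u\D_hu+2|Du|^2 .
\end{equation}
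The operators $D_\nu$ commute, the adjoint of $D_\nu$ is $D_{-\nu}$, and $\D_h=-\frac12\sum_\nu D_{-\nu}D_\nu$. This gives Green's formula
\begin{equation}
\label{eq:Green}
\sum f\D_hg=-\frac12\sum\sum_\nu D_\nu f\,D_\nu g=\sum g\D_hf ,
\end{equation}
valid when $f$ or $g$ has finite support. Finally, $D_\nu\psi(x)=\int_0^1\nu\cdot\nabla\psi(x+th\nu)\,dt$ for smooth $\psi$. Thus an iterated difference quotient of $\psi$ is a local average of the corresponding derivative.

\section{The Commutator and the Hessian of the Weight}
\label{sec:comm}

We start from an exact identity. With $L=e^\phi\D_he^{-\phi}$ and $f=e^\phi u$, its left hand side is the commutator term $\|Lf\|^2-\|L^*f\|^2$.

\begin{lem}
\label{lem:identity}
Let $\phi$ be any real function on $(h\Z)^d$, let $w=e^{2\phi}$, and let $u$ have finite support. Then
\begin{equation}
\label{eq:identity}
\sum w(\D_hu)^2-\sum w^{-1}\big(\D_h(wu)\big)^2
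=h^{-4}\sum w\sum_{\mu,\nu}\big(1-e^{-2h^2D_\mu D_\nu\phi}\big)\,T_\mu u\,T_\nu u .
\end{equation}
\end{lem}

\begin{proof}
Write $h^2\D_h=T-|E|$, where $T=\sum_\nu T_\nu$ is symmetric, and expand the two squares. The terms containing $|E|$ cancel, because $\sum wu\,Tu=\sum u\,T(wu)$. So $h^4$ times the left hand side of \eqref{eq:identity} equals
\[
\sum_{\mu,\nu}\Big(\sum w\,T_\mu u\,T_\nu u-\sum w^{-1}\,T_{-\nu}(wu)\,T_{-\mu}(wu)\Big).
\]
In the last sum, replace $x$ by $x+h\mu+h\nu$. It becomes
\[
\sum\frac{T_\mu w\,T_\nu w}{T_\mu T_\nu w}\,T_\mu u\,T_\nu u=\sum w\,e^{-2h^2D_\mu D_\nu\phi}\,T_\mu u\,T_\nu u ,
\]
since $h^2D_\mu D_\nu\phi=T_\mu T_\nu\phi-T_\mu\phi-T_\nu\phi+\phi$.
\end{proof}

From here to the end of Section \ref{sec:Carl}, $\phi$ and $u$ are as in Theorem \ref{thm:Carl}, $w=e^{2\phi}$, and
\begin{equation}
\label{eq:standing}
\tau\geq1,\qquad h\tau\leq1,\qquad h\leq r_1/8 .
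\end{equation}
Only the values of $\phi$ within distance $4h$ of the support of $u$ will matter, so $\phi(0)$ may be defined arbitrarily. These points lie in the annulus $K:=\{x\in\R^d: r_1/2\leq|x|\leq2r_2\}$, on which each derivative of $\phi$ is $O(\tau)$. We abbreviate
\[
F^2:=\sum w(\D_hu)^2,\qquad N^2:=\sum w\big(\tau^2u^2+|Du|^2\big).
\]
The main part of \eqref{eq:Carl} is the inequality $\tau N^2\leq CF^2$.

\begin{prop}
\label{prop:Hessian}
We have
\[
8\sum w\,\nabla_hu\cdot\nabla^2\phi\,\nabla_hu\leq F^2+CN^2 .
\]
\end{prop}

\begin{proof}
The left hand side of \eqref{eq:identity} is at most $F^2$. On the right hand side, $h^2D_\mu D_\nu\phi=O(h^2\tau)$ is bounded, so
\[
h^{-4}\big(1-e^{-2h^2D_\mu D_\nu\phi}\big)=2h^{-2}D_\mu D_\nu\phi+O(\tau^2).
\]
As $\tau|T_\nu u|\leq\tau|u|+|D_\nu u|$, the remainder contributes $O(N^2)$. In the main term we insert $T_\nu u=u+hD_\nu u$ and use $h^{-1}\sum_\nu D_\nu=\D_h$. This gives the pointwise identity
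\[
h^{-2}\sum_{\mu,\nu}(D_\mu D_\nu\phi)\,T_\mu u\,T_\nu u
=\sum_{\mu,\nu}(D_\mu D_\nu\phi)\,D_\mu u\,D_\nu u+2u\sum_\nu(D_\nu\D_h\phi)\,D_\nu u+(\D_h^2\phi)\,u^2 .
\]
The coefficients $D_\nu\D_h\phi$ and $\D_h^2\phi$ are combinations of third and fourth difference quotients of $\phi$, so they are $O(\tau)$. Moreover $D_\mu D_\nu\phi=\mu\cdot\nabla^2\phi\,\nu+O(h\tau)$ and $\sum_\nu(D_\nu u)\nu=2\nabla_hu$. Hence the last display equals
\[
4\,\nabla_hu\cdot\nabla^2\phi\,\nabla_hu+O\big(\tau^2u^2+|Du|^2\big).
\]
Multiplying by $2w$ and summing proves the claim.
\end{proof}

\section{Proof of the Carleman Estimate from Theorem \ref{thm:Carl}}
\label{sec:Carl}

All errors in this section are measured by the quantity
\[
R:=\varepsilon N^2+\tau^{-1}F^2,\qquad\text{where }\varepsilon:=\tau^{-1}+h\tau\leq2 .
\]
We first read off two relations from the three members of Green's formula.

\begin{lem}
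\label{lem:Green}
Let $a\in C^\infty(\R^d\setminus\{0\})$ be independent of $h$ and $\tau$, and put $I(a):=\sum aw|\nabla\phi|^2u^2$. Then, with constants depending on $a$,
\begin{align}
\sum aw|Du|^2&=2I(a)+O(R),\label{eq:energy}\\
\sum aw\,u\,\nabla\phi\cdot\nabla_hu&=-I(a)+O(R).\label{eq:radial}
\end{align}
\end{lem}

\begin{proof}
Let $m=aw$, and let $x$ be within distance $h$ of the support of $u$. Since $h\tau\leq1$, the values of $w$ within distance $h$ of $x$ are comparable to $w(x)$. So the derivatives of $m$ of order $k\leq3$ are $O(\tau^kw(x))$ there, and Taylor's formula gives, at $x$,
\begin{align*}
D_\nu m&=\nu\cdot\nabla m+O(h\tau^2w)=\big(2a\,\nu\cdot\nabla\phi+O(\varepsilon\tau)\big)w,\\
\D_hm&=\D m+O(h\tau^3w)=\big(4a|\nabla\phi|^2+O(\varepsilon\tau^2)\big)w .
\end{align*}
We also have $|\sum mu\D_hu|\leq C\tau^{-1}NF\leq CR$ and $h|D_\nu m|\leq C\varepsilon w$. Together with \eqref{eq:square}, these bounds yield
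\begin{align*}
\sum m\,\D_h(u^2)&=2\sum aw|Du|^2+O(R),\\
-\frac12\sum\sum_\nu D_\nu m\,D_\nu(u^2)&=-4\sum aw\,u\,\nabla\phi\cdot\nabla_hu+O(R),\\
\sum u^2\,\D_hm&=4I(a)+O(R).
\end{align*}
By \eqref{eq:Green} the three left hand sides are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Carl}]
We take $\tau_0>1$ and $\delta_0<\min\{1,r_1/8\}$, so that \eqref{eq:standing} holds.

\emph{Step 1: The terms of order zero and one.}
With $r=|x|$ and $\omega=x/r$ we have $\nabla\phi=\tau\varphi'\omega$ and
\[
\nabla^2\phi=\tau\big(q\,\omega\otimes\omega-p\operatorname{Id}\big),\qquad
p:=-\frac{\varphi'}{r},\qquad q:=\varphi''-\frac{\varphi'}{r}.
\]
Condition \eqref{eq:weight} says that $q>2p>0$. From $(\omega\cdot\nabla_hu+\tau\varphi'u)^2\geq0$ and $|\nabla_hu|\leq|Du|$ we obtain the pointwise bound
\begin{align*}
\tau^{-1}\,\nabla_hu\cdot\nabla^2\phi\,\nabla_hu
&=q(\omega\cdot\nabla_hu)^2-p|\nabla_hu|^2\\
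&\geq-2q\,u\,\nabla\phi\cdot\nabla_hu-q|\nabla\phi|^2u^2-p|Du|^2 .
\end{align*}
Multiply by $w$ and sum. By Proposition \ref{prop:Hessian}, the left hand side is then at most $CR$. By Lemma \ref{lem:Green}, the right hand side is $2I(q)-I(q)-2I(p)+O(R)$. Hence
\[
I(q-2p)\leq CR .
\]
The function $(q-2p)(\varphi')^2$ has a positive minimum on $K$, so $\tau^2\sum wu^2\leq CR$. Now \eqref{eq:energy} with $a=1$ gives $\sum w|Du|^2\leq CR$ as well. Thus
\[
N^2\leq C_*\big(\varepsilon N^2+\tau^{-1}F^2\big),
\]
where $C_*$ depends only on $d,r_1,r_2,\varphi$. We fix $\tau_0$ and $\delta_0$ so that $C_*(\tau_0^{-1}+\delta_0)\leq\frac12$. Then $C_*\varepsilon\leq\frac12$, and
\begin{equation}
\label{eq:first}
\tau N^2\leq2C_*F^2 .
\end{equation}
This bounds the first two terms in \eqref{eq:Carl}, which is all that Section \ref{sec:main} requires.

\emph{Step 2: The second differences.}
Let $g=e^\phi$ and $f=gu$. Applying the first rule in \eqref{eq:product} twice, we find
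\[
D_\mu D_\nu f=(T_\mu T_\nu g)\,D_\mu D_\nu u+(T_\nu D_\mu g)\,D_\nu u+(T_\mu D_\nu g)\,D_\mu u+(D_\mu D_\nu g)\,u .
\]
As $h\tau\leq1$, the coefficient $T_\mu T_\nu g$ is comparable to $g$, the next two coefficients are $O(\tau g)$, and the last one is $O(\tau^2g)$. The second rule in \eqref{eq:product} gives in the same way $\D_hf=g\D_hu+O(\tau g|Du|+\tau^2g|u|)$. Therefore
\[
\|gD_\mu D_\nu u\|\leq C\|D_\mu D_\nu f\|+C\tau N,\qquad \|\D_hf\|\leq F+C\tau N .
\]
Since the $D_\nu$ commute and $\sum_\nu D_\nu^*D_\nu=-2\D_h$, we have $\sum_{\mu,\nu}\|D_\mu D_\nu f\|^2=4\|\D_hf\|^2$. With \eqref{eq:first} we conclude that
\[
\sum_{\mu,\nu}\|e^\phi D_\mu D_\nu u\|^2\leq C(F^2+\tau^2N^2)\leq C\tau F^2 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:log_conv} and \ref{thm:3balls}}
\label{sec:main}

\subsection{Derivation of Theorem \ref{thm:3balls} from Theorem \ref{thm:log_conv}}
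We balance the two terms in \eqref{eq:log_conv} as far as the constraint on $\tau$ permits.

\begin{proof}[Proof of Theorem \ref{thm:3balls}]
Let $X=\|u\|_{L^2(B_{1/2})}$ and $Y=\|u\|_{L^2(B_2)}$; we may assume $Y>0$. Since $\|u\|_{L^2(B_1)}\leq Y$, the estimate \eqref{eq:log_conv} holds for all $\tau\in[0,\delta_0h^{-1}]$ once $C\geq e^{c_2\tau_0}$. Define $\tau_*\in[0,\infty]$ by $e^{-(c_1+c_2)\tau_*}=X/Y$ and take $\tau=\min\{\tau_*,\delta_0h^{-1}\}$. Then $e^{c_1\tau}X\leq e^{-c_2\tau}Y$, and so
\[
\|u\|_{L^2(B_1)}\leq2Ce^{-c_2\tau}Y=2C\max\big\{X^\alpha Y^{1-\alpha},\,e^{-c_0/h}Y\big\},
\]
where $\alpha=c_2/(c_1+c_2)=1/15$ and $c_0=c_2\delta_0$.
\end{proof}

\subsection{Derivation of Theorem \ref{thm:log_conv} from Theorem \ref{thm:Carl}}
The cut-off errors are controlled by a Caccioppoli inequality, which is one more application of Green's formula to $u^2$.

\begin{lem}[Caccioppoli]
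\label{lem:Cacc}
Let $0<\rho<\rho'\leq2$ and $h\leq(\rho'-\rho)/2$. If $u$ satisfies \eqref{eq:ineq}, then
\[
\sum_{|x|\leq\rho}|Du|^2\leq C\|u\|_{L^2(B_{\rho'})}^2,\qquad C=C(d,M,\rho,\rho').
\]
\end{lem}

\begin{proof}
Fix a smooth $\eta:\R^d\to[0,1]$ which equals $1$ for $|x|\leq\rho$ and is supported in $\{|x|<(\rho+\rho')/2\}$. By \eqref{eq:square}, \eqref{eq:Green} and \eqref{eq:ineq},
\[
2\sum\eta|Du|^2=\sum u^2\D_h\eta-2\sum\eta u\D_hu
\leq\sum\big(\D_h\eta+(2M+M^2)\eta\big)u^2+\sum\eta|Du|^2 .
\]
We absorb the last term. The functions $\eta$ and $\D_h\eta$ are bounded uniformly in $h$ and vanish at the lattice points outside $B_{\rho'}$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log_conv}]
Let $h_0=1/20$. Fix a smooth $\theta:\R^d\to[0,1]$ which equals $1$ on $\{\frac13\leq|x|\leq\frac32\}$ and is supported in $\{\frac14\leq|x|\leq\frac74\}$. Put $v=\theta u$ and
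\[
A_1:=\{\tfrac15\leq|x|\leq\tfrac25\},\qquad A_2:=\{\tfrac75\leq|x|\leq\tfrac95\}.
\]
If a lattice point lies outside $A_1\cup A_2$, then $\theta$ is identically $0$ or identically $1$ on this point and its neighbours. Hence $|\D_hv|\leq M(|v|+|Dv|)$ there. On $A_1\cup A_2$, \eqref{eq:product} and \eqref{eq:ineq} give $|\D_hv|\leq C(|u|+|Du|)$.

We apply Theorem \ref{thm:Carl} to $v$ with $r_1=\frac14$, $r_2=\frac74$ and $\varphi(r)=1/r$. This weight is admissible, because $\varphi''+\varphi'/r=r^{-3}$. We obtain
\[
\tau\sum e^{2\phi}\big(v^2+|Dv|^2\big)\leq CM^2\sum e^{2\phi}\big(v^2+|Dv|^2\big)+C\sum_{A_1\cup A_2}e^{2\phi}\big(u^2+|Du|^2\big).
\]
After increasing $\tau_0$ so that $\tau_0\geq2CM^2$, we absorb the first term on the right. We have $\phi\leq5\tau$ on $A_1$ and $\phi\leq5\tau/7$ on $A_2$, while $\phi\geq\tau$ and $v=u$ on $B_1\setminus B_{1/2}$. Lemma \ref{lem:Cacc}, used with $(\rho,\rho')=(\frac25,\frac12)$ and with $(\rho,\rho')=(\frac95,2)$, therefore yields
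\[
e^{\tau}\|u\|_{L^2(B_1\setminus B_{1/2})}\leq C\big(e^{5\tau}\|u\|_{L^2(B_{1/2})}+e^{5\tau/7}\|u\|_{L^2(B_2)}\big).
\]
Dividing by $e^\tau$ and adding $\|u\|_{L^2(B_{1/2})}$ gives \eqref{eq:log_conv}.
\end{proof}

\section{Remarks on Other Lattices}
\label{sec:lattices}

Let $\Lambda\subset\R^d$ be any lattice, and let $E=-E$ be a finite subset of $\Lambda\setminus\{0\}$ which spans $\R^d$. After a linear change of coordinates we may assume that
\[
\sum_{\nu\in E}\nu\otimes\nu=2\operatorname{Id}.
\]
Define the difference operators on $h\Lambda$ by \eqref{eq:def}. The identities \eqref{eq:product}--\eqref{eq:identity} use only that $E=-E$. Beyond them, the proofs use three properties of $E$: the bound $|\nu|\leq1$, the inequality $|\nabla_hu|\leq|Du|$, and the formula $\frac12\sum_\nu(\nu\cdot\nabla)^2=\D$ in the Taylor expansion of $\D_hm$. All three follow from the normalization, the second by the Cauchy--Schwarz inequality. Theorems \ref{thm:log_conv}--\ref{thm:Carl} thus hold on $h\Lambda$ with the same proofs, with constants that also depend on $E$. In particular, this recovers the Carleman estimate of \cite{BFJ25} for one-point periodic graphs.

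\end{document}
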